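\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}

\numberwithin{equation}{section}

\title[Solvability of Lie superalgebras and supergroups]
{On solvability of Lie superalgebras and algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kac, a finite-dimensional Lie superalgebra of characteristic zero is solvable as soon as its even component is. We prove this criterion over every field of characteristic $\ne 2$; in characteristic $2$ it is known to fail. The argument works in arbitrary dimension, and shows that a non-zero finitely generated Lie superalgebra with solvable even component is never perfect. Using Harish-Chandra pairs, we deduce that an algebraic supergroup, not necessarily smooth or connected, is solvable if and only if the associated algebraic group is. The main ingredient is that a solvable irreducible linear Lie algebra, of any dimension, has zero skew-symmetric prolongation.
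\end{abstract}

\maketitle

\noindent
{\sc Key Words:}
Lie superalgebra, solvability, prolongation, algebraic supergroup, Harish-Chandra pair

\medskip
\noindent
{\sc Mathematics Subject Classification (2020):}
17B30, 17B50, 17B65, 14L15, 14M30

\section{Introduction}\label{sec:intro}

\subsection{Conventions}\label{subsec:conventions}
Throughout, $\Bbbk$ is a field of characteristic $\ne 2$. Vector spaces, modules and Lie (super)algebras may have infinite dimension. A Lie (super)algebra $\g$ is \emph{solvable} if its derived series $\g^{(0)}=\g$, $\g^{(n+1)}=[\g^{(n)},\g^{(n)}]$ reaches zero, and is \emph{perfect} if $\g=[\g,\g]$.

Let $\g=\g_0\oplus\g_1$ be a Lie superalgebra. Then $\g_0$ is a Lie algebra, $\g_1$ is a $\g_0$-module, and the bracket $\g_1\times\g_1\to\g_0$ is a symmetric $\g_0$-equivariant map such that
\begin{equation}\label{eq:Jacobi}
[[u,v],w]+[[v,w],u]+[[w,u],v]=0,\quad u,v,w\in\g_1.
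\end{equation}
The axiom $[[v,v],v]=0$, which one usually adds in characteristic $3$, will not be needed.

By an \emph{algebraic} (\emph{super})\emph{group} we mean an affine group (super)scheme of finite type over $\Bbbk$; smoothness is not assumed. It is \emph{solvable} if it has a finite subnormal chain of closed (super-)subgroups with abelian factors. The largest purely even closed subgroup of an algebraic supergroup $\mathbf{G}$ is denoted by $\mathbf{G}_{ev}$.

\subsection{The solvability problem}\label{subsec:problem}
One of the first structural results on Lie superalgebras is Kac's criterion \cite[Proposition 1.3.3]{K}: in characteristic zero, a finite-dimensional $\g$ is solvable if and only if $\g_0$ is. The proof rests on Lie's theorem, which fails in characteristic $p>0$. In characteristic $2$ the criterion itself fails, since there are simple Lie superalgebras with solvable even component; see \cite{BGL} and Example \ref{ex:char2}. The problem is what happens for odd $p$. Equivalently, can a finite-dimensional simple Lie superalgebra of odd characteristic have solvable even component? For $p=3$ and $p=5$ many simple Lie superalgebras without complex counterparts are known; see \cite{L,BGL}.

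The closest earlier results are those of Masuoka and Zubkov \cite[Section 6]{MZ} on the parallel problem for supergroups. They proved that an algebraic supergroup $\mathbf{G}$ is solvable if $\mathbf{G}_{ev}$ is trigonalizable, and deduced that a connected smooth $\mathbf{G}$ is solvable if and only if $\mathbf{G}_{ev}$ is. These results are used in the recent study \cite{BZ} of almost-simple supergroups. They cover the cases in which the conclusion of Lie's theorem is available, and leave the general case open. Indeed, a connected solvable algebraic group need not be trigonalizable, even over an algebraically closed field. An example is the group of height one whose Lie algebra is spanned by the operators $1$, $x$, $d/dx$ on $\Bbbk[x]/(x^p)$.

\subsection{Three results}\label{subsec:results}
We settle both problems.

\begin{theorem}\label{thm:Lie}
Let $\g$ be a Lie superalgebra over $\Bbbk$ such that $\g_0$ is solvable.
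\begin{itemize}
\item[(1)] If $\g_1$ has finite length as a $\g_0$-module, in particular if $\g$ is finite-dimensional, then $\g$ is solvable.
\item[(2)] If $\g$ is non-zero and finitely generated, then $\g$ is not perfect.
\end{itemize}
\end{theorem}

Part 2 appears to be new even in characteristic zero. Its conclusion cannot be improved to solvability, and finite generation cannot be dropped; see Example \ref{ex:Grassmann}.

\begin{theorem}\label{thm:group}
An algebraic supergroup $\mathbf{G}$ over $\Bbbk$ is solvable if and only if $\mathbf{G}_{ev}$ is solvable.
\end{theorem}

These two theorems follow from a third, which has no finiteness assumption.

\begin{theorem}\label{thm:main}
Let $\g$ be a Lie superalgebra over $\Bbbk$, and let $V$ be a simple quotient of the $\g_0$-module $\g_1$. If the image of $\g_0$ in $\gl(V)$ is solvable, then $[\g_1,\g_1]$ annihilates $V$.
\end{theorem}

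\subsection{Outline of the proof}\label{subsec:outline}
Write $V=\g_1/W$, and let $\h$ be the image of $\g_0$ in $\gl(V)$. Every element of $W$ defines a skew-symmetric product on $V$ whose multiplication operators lie in $\h$. This passage to a prolongation is the usual one for filtered Lie (super)algebras; cf.\ \cite{K}. After two lemmas in Section \ref{sec:lemmas}, we prove in Section \ref{sec:prolongation} that all such products vanish. No description of the simple $\h$-modules is used. Instead we regard a product as a bidifferential operator over the commutative algebra generated by an abelian ideal of $\h$, and examine its symbols.

The vanishing reduces Theorem \ref{thm:main} to the case $W=0$, which is treated in Section \ref{sec:main}. There we extend scalars, and complete if necessary, so that $V$ acquires a direct summand to which the vanishing applies again. Theorems \ref{thm:Lie} and \ref{thm:group} are deduced in Section \ref{sec:solvability}.

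\section{Two lemmas on commuting operators}\label{sec:lemmas}

Let $V$ be a vector space. We call a Lie subalgebra $\h\subset\gl(V)$ \emph{irreducible} if $V$ is a simple $\h$-module. Associative subalgebras of $\End(V)$ are understood to contain $1$.

The first lemma is proved by a counting argument of the kind used for differential polynomial rings in \cite{BMS}.

\begin{lemma}\label{lem:nil}
Let $\h\subset\gl(V)$ be irreducible. Let $A\subset\End(V)$ be a subspace which is spanned by mutually commuting, locally nilpotent operators, and which satisfies $[\h,A]\subset A$. Then $A=0$.
\end{lemma}

\begin{proof}
Note that all elements of $A$ are locally nilpotent. Suppose $av\ne0$, where $a\in A$ and $v\in V$. Let $\mathcal{U}$ be the associative algebra generated by $\h$. Since $V$ is simple, we have $uav=v$ for some $u\in\mathcal{U}$. This $u$ is a linear combination of words of length at most $\ell$ in some elements $x_1,\dots,x_r\in\h$, where $\ell\ge1$. Let $A_j\subset A$ be the finite-dimensional space spanned by the elements
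\[
(\ad x_{i_1})\cdots(\ad x_{i_s})(a),\quad 0\le s\le j.
\]
By the rule $bx_i=x_ib-[x_i,b]$ we can move all factors from $A$ to the right. This gives
\[
(ua)^n\in\sum_{j_1+\dots+j_n\le\ell n}\mathcal{U}A_{j_1}\cdots A_{j_n}.
\]
In each summand at least $n/2$ of the indices $j_i$ are at most $2\ell$. Since $A_{2\ell}$ is a finite-dimensional space of commuting, locally nilpotent operators, we have $(A_{2\ell})^mv=0$ for some $m$. As the elements of $A$ commute, it follows that $(ua)^{2m}v=0$. This contradicts $uav=v\neq 0$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $O\subset\End(V)$ be a commutative subalgebra, and let $\mu:V\to O$ be a linear map such that $\mu(v)w=-\mu(w)v$ for all $v,w\in V$. Then $\mu(v)^2=0$ for all $v\in V$.
\end{lemma}

\begin{proof}
Since $\operatorname{char}\Bbbk\ne2$, we have $\mu(v)v=0$. Hence
$\mu(v)^2w=-\mu(v)\mu(w)v=-\mu(w)\mu(v)v=0$.
\end{proof}

\section{Skew prolongations of solvable Lie algebras}\label{sec:prolongation}

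\subsection{The vanishing theorem}\label{subsec:prolongation}
Given a bilinear map $\varphi:V\times V\to V$, we write $\varphi_v$ for the operator $\varphi(v,-)$. The Lie algebra $\gl(V)$ acts on such maps by
\begin{equation}\label{eq:action}
(x\cdot\varphi)(v,w)=x\varphi(v,w)-\varphi(xv,w)-\varphi(v,xw),
\end{equation}
so that $(x\cdot\varphi)_v=[x,\varphi_v]-\varphi_{xv}$.

\begin{definition}\label{def:prolongation}
The \emph{skew prolongation} $P(\h)$ of a Lie subalgebra $\h\subset\gl(V)$ is the space of all skew-symmetric bilinear maps $T:V\times V\to V$ such that $T_v\in\h$ for every $v\in V$.
\end{definition}

Skew prolongations of finite-dimensional complex linear Lie algebras are studied in \cite{Ga}, for example.

\begin{theorem}\label{thm:prolongation}
If $\h\subset\gl(V)$ is solvable and irreducible, then $P(\h)=0$.
\end{theorem}

In particular, the multiplication operators of a simple anticommutative algebra over $\Bbbk$ never generate a solvable Lie algebra.

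In the rest of this section $\h$ is solvable and irreducible. We set $P=P(\h)$, and let $J$ be the span of all $T_v$, where $T\in P$ and $v\in V$. By \eqref{eq:action}, $P$ is an $\h$-module and $(T,v)\mapsto T_v$ is $\h$-equivariant. Hence $J$ is an ideal of $\h$. We have to show that $J=0$.

\subsection{Commutative algebras normalized by $\h$}\label{subsec:commutative}

\begin{prop}\label{prop:commutative}
If $O\subset\End(V)$ is a commutative subalgebra with $[\h,O]\subset O$, then $[J,O]=0$. In particular, $J$ centralizes every abelian ideal of $\h$.
\end{prop}

The computation of symbols in Step 1 below is modelled on the one for local Lie algebras; see Kirillov \cite{Ki} and Grabowski \cite{Gr}. Identities such as \eqref{eq:Witt} are standard in the study of Lie algebras of derivations; cf.\ \cite{J}.

\begin{proof}
The Lie algebra $\h$ acts on $O$ by commutators. Let $L$ denote its image in $\Der(O)$; this is solvable.

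\emph{Step 1.} Fix $T\in P$. For $v\in V$ define $\sigma_v\in L$ by $\sigma_v(f)=[T_v,f]$. By this definition and by skew-symmetry we have, for $f,g\in O$,
\[
T(v,fw)=fT(v,w)+\sigma_v(f)w,\qquad T(gv,w)=gT(v,w)-\sigma_w(g)v.
\]
Applying these in the two possible orders, we obtain
\begin{align*}
T(gv,fw)&=fgT(v,w)-f\sigma_w(g)v+\sigma_{gv}(f)w\\
&=fgT(v,w)+g\sigma_v(f)w-\sigma_{fw}(g)v.
\end{align*}
Thus the elements $\pi_v(g,f):=\sigma_{gv}(f)-g\sigma_v(f)$ of $O$ satisfy
\begin{equation}\label{eq:pi}
\pi_v(g,f)\,w=-\pi_w(f,g)\,v.
\end{equation}
By its definition $\pi_v(g,f)$ is a derivation in $f$. By \eqref{eq:pi} it is a derivation in $g$ as well. Lemma \ref{lem:square}, applied to $v\mapsto\pi_v(f,f)$, gives
\begin{equation}\label{eq:pi_square}
\pi_v(f,f)^2=0.
\end{equation}

\emph{Step 2.} We claim that every $\pi_v(g,f)$ is nilpotent. Otherwise there are a field $K\supset\Bbbk$ and a $\Bbbk$-algebra map $\chi:O\to K$ which does not vanish on some $\pi_v(g,f)$. Extend $\chi$, $\sigma_v$ and $\pi_v$ to $O_K=K\otimes O$ by $K$-(bi)linearity, and let $\m$ be the kernel of $\chi:O_K\to K$. The $K$-bilinear form $\omega=\chi\circ\pi_v$ is non-zero. It is skew-symmetric by \eqref{eq:pi_square}, and it vanishes when one argument lies in $K+\m^2$. Hence there are $r,s\in\m$ with $\omega(r,s)=1$, and they are linearly independent modulo $\m^2$.

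For every $u\in O_K$ the derivation
\[
\xi_u:=u\sigma_v+\pi_v(u,-)
\]
belongs to the solvable Lie algebra $K\otimes L\subset\Der_K(O_K)$, because $\xi_u=\sigma_{uv}$ when $u\in O$. We have $\xi_{r^2}=r^2\sigma_v+2r\pi_v(r,-)$. Therefore $\xi_{r^2}$ stabilizes $\m$, and it acts on $\m/\m^2$ by $z\mapsto2\omega(r,z)r$. Likewise $\xi_{s^2}$ stabilizes $\m$, and acts by $z\mapsto2\omega(s,z)s$. These two operators stabilize the plane $Kr+Ks$ in $\m/\m^2$, and there they generate $\mathfrak{sl}_2(K)$. This is impossible, since $\mathfrak{sl}_2(K)$ is perfect. The claim is proved.

The multilinear map $(T,v,g,f)\mapsto\pi_v(g,f)$ from $P\times V\times O\times O$ to $O$ is $\h$-equivariant. So the span of its values is $\h$-stable, and is zero by the claim and Lemma \ref{lem:nil}. Thus, for every $T\in P$,
\begin{equation}\label{eq:linear}
\sigma_{gv}=g\sigma_v,\quad g\in O,\ v\in V.
\end{equation}

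\emph{Step 3.} Fix $T$, $v$ and $f$, and set $\xi=\sigma_v$, $c=\xi(f)$. By \eqref{eq:linear} we have $O\xi\subset L$. From $[g\xi,g'\xi]=(g\xi(g')-g'\xi(g))\xi$ we obtain
\begin{equation}\label{eq:Witt}
[g\xi,\,fg'\xi]-[fg\xi,\,g'\xi]=2gg'c\,\xi,\quad g,g'\in O.
\end{equation}
It follows by induction that $c^{2^n-1}O\xi\subset L^{(n)}$ for all $n\ge0$. For large $n$ we thus have $c^{2^n-1}\xi=0$, and evaluation at $f$ gives $c^{2^n}=0$. So the $\h$-stable subspace $[J,O]$ of $O$ is spanned by nilpotent elements. It is zero by Lemma \ref{lem:nil}.

For the last assertion, take $O$ to be the algebra generated by the abelian ideal.
\end{proof}

\subsection{Nilpotent ideals of class two}\label{subsec:class_two}

\begin{prop}\label{prop:class_two}
Let $N\subset J$ be an ideal of $\h$ such that $[[N,N],N]=0$. Then $N$ is abelian.
\end{prop}

\begin{proof}
Let $C$ be the center of $N$. This is an abelian ideal of $\h$ which includes $[N,N]$. By Proposition \ref{prop:commutative} we have $[J,C]=0$.

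For $x\in\End(V)$, define operators $D_x$ and $E_x$ on bilinear maps by
\begin{align*}
(D_x\varphi)(v,w)&=\varphi(v,xw)-x\varphi(v,w),\\
(E_x\varphi)(v,w)&=\varphi(xv,w)-x\varphi(v,w).
\end{align*}
Transposing the two arguments interchanges $D_x$ with $E_x$. If $x$ and $z$ commute, then $D_x,E_x,D_z,E_z$ all commute. Both operators depend on $x$ equivariantly:
\begin{equation}\label{eq:DE}
\begin{aligned}
y\cdot(D_x\varphi)&=D_x(y\cdot\varphi)+D_{[y,x]}\varphi,\\
y\cdot(E_x\varphi)&=E_x(y\cdot\varphi)+E_{[y,x]}\varphi.
\end{aligned}
\end{equation}
Since $[J,C]=0$, we have $D_zT=0=E_zT$ for $z\in C$ and $T\in P$.

\medskip
\noindent
\emph{Claim. Let $r\in\{1,2\}$, and let $x\in N$ satisfy $(\ad x)^r(J)\subset C$. Then the product $[y,x]^r\,(\ad x)^r(j)$ is nilpotent for all $y\in N$ and $j\in J$.}

\medskip
To prove this, let $O$ be the commutative algebra generated by $C$ and $x$. For $T\in P$ and $v\in V$ set
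\[
\lambda^T(v)=(-\ad x)^r(T_v)\in C,\qquad
\mu^T(v)=\sum_{i=0}^r\binom{r}{i}(-x)^{r-i}\lambda^T(x^iv)\in O.
\]
Then $(D_x^rT)(v,w)=\lambda^T(v)w$ and $(E_x^rD_x^rT)(v,w)=\mu^T(v)w$. The map $E_x^rD_x^rT$ is skew-symmetric, so that $\mu^T(v)^2=0$ by Lemma \ref{lem:square}. Hence the span $M\subset O$ of all $\mu^T(v)$ consists of nilpotent elements.

Let $y\in N$, and set $z=[y,x]\in C$. When we compute $y\cdot(E_x^rD_x^rT)$ by \eqref{eq:DE}, all terms involving $D_z$ or $E_z$ vanish. The result is therefore $E_x^rD_x^r(y\cdot T)$. By \eqref{eq:action} this says that
\[
[y,\mu^T(v)]=\mu^T(yv)+\mu^{y\cdot T}(v).
\]
So $M$ is stable under $\ad y$. Now $\ad y$ is a derivation of $O$ which annihilates $C$ and sends $x$ to $z$. Hence
\[
r!\,(-z)^r\lambda^T(v)=(\ad y)^r(\mu^T(v))\in M.
\]
Since $r!\ne0$ in $\Bbbk$, and the $T_v$ span $J$, the claim follows.

The claim applies with $r=2$ to every $x\in N$, because $(\ad x)^2(J)\subset[N,N]$. Taking $y=[j,x]$, we see that $[[j,x],x]$ is nilpotent for all $j\in J$ and $x\in N$. These elements span $[[J,N],N]$; indeed, $[[j,x],x']$ is symmetric in $x,x'\in N$ since $[j,[x,x']]=0$. As $[[J,N],N]$ is an ideal of $\h$ included in $C$, Lemma \ref{lem:nil} shows that it is zero. Thus $[J,N]\subset C$.

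Now the claim applies with $r=1$ to every $x\in N$. Taking $j=y\in N$, we see that $[y,x]$ is nilpotent for all $x,y\in N$. Lemma \ref{lem:nil} gives $[N,N]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prolongation}]
Suppose that $J$ has derived length $d\ge2$, and let $N=J^{(d-2)}$. Then $[N,N]$ is a non-zero abelian ideal of $\h$. It is centralized by $N$, by Proposition \ref{prop:commutative}. This contradicts Proposition \ref{prop:class_two}.

Therefore $J$ is abelian. Lemma \ref{lem:square}, applied to $v\mapsto T_v$, shows that $T_v^2=0$ for all $T\in P$ and $v\in V$. Hence $J=0$ by Lemma \ref{lem:nil}.
\end{proof}

\section{Simple quotients of the odd component}\label{sec:main}

In this section we prove Theorem \ref{thm:main}.

\subsection{Reduction to a simple module}\label{subsec:reduction}
We call a trilinear map $t:X\times X\times X\to X$ on a vector space $X$ an \emph{odd triple product} if
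\begin{equation}\label{eq:triple}
t(u,v,w)=t(v,u,w),\qquad t(u,v,w)+t(v,w,u)+t(w,u,v)=0.
\end{equation}
We write $t_{u,v}$ for the operator $t(u,v,-)$.

\begin{prop}\label{prop:triple}
Let $\h\subset\gl(V)$ be solvable and irreducible. Let $t$ be an odd triple product on $V$ such that
\begin{equation}\label{eq:invariant}
t_{u,v}\in\h,\qquad [x,t_{u,v}]=t_{xu,v}+t_{u,xv}
\end{equation}
for all $u,v\in V$ and $x\in\h$. Then $t=0$.
\end{prop}

Let us first see that this is enough.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $V=\g_1/W$, and let $\h$ be the image of $\g_0$ in $\gl(V)$. Let $w\in W$. For $u,v\in\g_1$ we have $[[u,v],w]\in W$, so that \eqref{eq:Jacobi} gives
\[
[[w,u],v]\equiv-[[w,v],u]\pmod W.
\]
The left-hand side lies in $W$ if $v\in W$, and hence also if $u\in W$. Therefore $(u,v)\mapsto[[w,u],v]$ induces an element of $P(\h)$. It is zero by Theorem \ref{thm:prolongation}, that is, $[[W,\g_1],\g_1]\subset W$.

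It follows that $[[u,v],u']$, where $u,v,u'\in\g_1$, induces an odd triple product on $V$. This satisfies \eqref{eq:invariant}, and so vanishes by Proposition \ref{prop:triple}.
\end{proof}

\subsection{A consequence of the vanishing theorem}\label{subsec:splitting}
The next lemma will be applied over extension fields of $\Bbbk$.

\begin{lemma}\label{lem:splitting}
Let $t$ be an odd triple product on a vector space $X$, and let $\fl\subset\gl(X)$ be a solvable Lie subalgebra which contains all $t_{u,v}$. Suppose that $X=U\oplus W$ as an $\fl$-module, and that $t(U,U,X)=0$. Then each $t_{u,v}$, where $u,v\in X$, annihilates every simple quotient of the $\fl$-module $U$.
\end{lemma}

\begin{proof}
Let $U/U'$ be a simple quotient. By symmetry, and since $t(U,U,X)=0$, it suffices to treat $t_{w,u}$ and $t_{w,w'}$, where $w,w'\in W$ and $u\in U$.

Fix $w\in W$. The map $T:U\times U\to U$ given by $T(u,v)=t(w,u,v)$ is skew-symmetric, by \eqref{eq:triple} and $t(u,v,w)=0$. We have $T(U,U')\subset U'$, and so $T(U',U)\subset U'$. Thus $T$ induces an element of the skew prolongation of the image of $\fl$ in $\gl(U/U')$. By Theorem \ref{thm:prolongation}, $t_{w,u}$ annihilates $U/U'$.

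Finally, $t(w,w',u)=-t(w',u,w)-t(u,w,w')$ lies in $U\cap W=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:triple}}\label{subsec:proof_triple}
Suppose $t\ne0$. We derive a contradiction in three steps.

\subsubsection{Step 1}
By \eqref{eq:invariant} the operators $t_{u,v}$ span a non-zero ideal of $\h$. Let $A$ be the last non-zero term of its derived series. This is an abelian ideal of $\h$. By Lemma \ref{lem:nil} it contains an element $a$ which is not locally nilpotent. We fix such an element. It is a finite sum
\begin{equation}\label{eq:a}
a=\sum_i t_{u_i,v_i},\quad u_i,v_i\in V.
\end{equation}
For $x\in\h$, the operator $[x,a]$ commutes with $a$. Hence, for every polynomial $f$,
\begin{equation}\label{eq:chain}
[x,f(a)]=f'(a)[x,a].
\end{equation}

We let four commuting operators act on trilinear maps $V^3\to V$. The operator $a_0$ applies $a$ to the value, and $a_i$ applies $a$ to the $i$-th argument, for $i=1,2,3$. Then
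\begin{gather}
(a_0-a_1-a_2-a_3)\,t=0,\label{eq:rel1}\\
(a_1+a_2)^2\,t=0,\label{eq:rel2}\\
(a_1+a_3)^2(a_2+a_3)^2\,t=0.\label{eq:rel3}
\end{gather}
Indeed, \eqref{eq:rel1} is the equation in \eqref{eq:invariant} for $x=a$, and \eqref{eq:rel2} says that $[a,[a,t_{u,v}]]=0$. To see \eqref{eq:rel3}, write $t(u,v,w)=-t(v,w,u)-t(w,u,v)$. By \eqref{eq:rel2} the two terms on the right, regarded as functions of $(u,v,w)$, are annihilated by $(a_2+a_3)^2$ and $(a_1+a_3)^2$, respectively.

We regard $V$ as a module over the polynomial ring $\Bbbk[Y]$, with $Y$ acting as $a$. Given a field $K\supset\Bbbk$, we write $V_K=K\otimes V$ and $\h_K=K\otimes\h$, and extend $t$ to $V_K$. Note that the $\h_K$-module $V_K$ is generated by one element.

\subsubsection{Step 2}
Suppose that $V$ has non-zero $\Bbbk[Y]$-torsion. Then $\operatorname{Ker}f(a)\ne0$ for some irreducible polynomial $f$. By \eqref{eq:chain}, $\h$ maps $\operatorname{Ker}f(a)^n$ into $\operatorname{Ker}f(a)^{n+1}$. So the union of these kernels is $V$. As $a$ is not locally nilpotent, we have $f(0)\ne0$.

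Let $K$ be an algebraic closure of $\Bbbk$. Then $V_K$ is the direct sum of the generalized eigenspaces of $a$. These are $\h_K$-stable, again by \eqref{eq:chain}, and the eigenvalues are non-zero. Let $U\ne0$ be one of them, with eigenvalue $c$, and let $W$ be the sum of the others. Since $2c\ne0$, the operator $a\otimes1+1\otimes a$ is bijective on $U\otimes_K U$. Hence $t(U,U,V_K)=0$ by \eqref{eq:rel2}.

The $\h_K$-module $U$ is generated by one element, and so has a simple quotient. By \eqref{eq:a} and Lemma \ref{lem:splitting}, $a$ annihilates this quotient. This is absurd, since $a-c$ is locally nilpotent on $U$.

The proof is now complete if $\dim V<\infty$. That case suffices for finite-dimensional Lie superalgebras and for Theorem \ref{thm:group}.

\subsubsection{Step 3}
Suppose that $V$ is $\Bbbk[Y]$-torsion free. Let $K=\Bbbk(c)$, where $c$ is an indeterminate. With $K$ regarded as the field of fractions of $\Bbbk[Y]$ through $Y\mapsto c$, we have
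\begin{equation}\label{eq:nonzero}
V_K/(a-c)V_K\simeq K\otimes_{\Bbbk[Y]}V\ne0.
\end{equation}
Set $q=a^2-c^2$. We will find the data of Lemma \ref{lem:splitting} in the $q$-adic completion of $V_K$.

\medskip
\noindent
\emph{The completion.} Set $q_i=a_i^2-c^2$ for $0\le i\le3$. Consider the three polynomials in $a_0,\dots,a_3$ which appear in \eqref{eq:rel1}--\eqref{eq:rel3}. Modulo any prime ideal of the polynomial ring that contains them, we have $a_2=-a_1$ and $a_0=a_3=\pm a_1$, and hence $q_i=q_0$ for every $i$. So each $q_i-q_0$ lies in the radical of the ideal they generate. There is thus an integer $m$ such that
\[
(q_i-q_0)^{m+1}\,t=0,\quad i=1,2,3.
\]
For a polynomial $f$ over $K$, define $f^{[j]}$ by $f(Y+Z)=\sum_jf^{[j]}(Y)Z^j$. Expanding $f_i(q_i)$ in powers of $q_i-q_0$, we obtain
\begin{equation}\label{eq:Taylor}
\begin{aligned}
&t(f_1(q)u,\,f_2(q)v,\,f_3(q)w)\\
&\qquad=\sum_{0\le j_1,j_2,j_3\le m}\bigl(f_1^{[j_1]}f_2^{[j_2]}f_3^{[j_3]}\bigr)(q)\;t^{j_1j_2j_3}(u,v,w)
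\end{aligned}
\end{equation}
for all polynomials $f_1,f_2,f_3$. Here $t^{j_1j_2j_3}=\prod_{i=1}^3(q_i-q_0)^{j_i}\,t$ is a trilinear map $V_K^3\to V_K$. In particular, if $n\ge m$ and one argument of $t$ lies in $q^nV_K$, then the value lies in $q^{n-m}V_K$.

Let $\widehat V=\varprojlim V_K/q^nV_K$, and let $F_n$ be the kernel of $\widehat V\to V_K/q^nV_K$. The subspaces $F_n$ define a Hausdorff topology on $\widehat V$, in which the image $\overline V$ of $V_K$ is dense. By the last estimate, $t$ induces a continuous odd triple product on $\widehat V$. Its value lies in $F_{n-m}$ whenever one argument lies in $F_n$. The relations \eqref{eq:a} and \eqref{eq:rel2} hold on $\widehat V$ by continuity.

The space $\widehat V$ is a module over
\[
R=\varprojlim K[Y]/(Y^2-c^2)^n\simeq K[[Y-c]]\times K[[Y+c]],
\]
with $Y$ acting as $a$. Note that $Y$ is invertible in $R$, and that $R$ is spanned by $1$ and $Y$ over $K[[Y^2-c^2]]$. Let $e\in R$ be the idempotent which corresponds to $(1,0)$.

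\medskip
\noindent
\emph{The Lie algebra.} Let $O\subset\End_K(V_K)$ be the commutative $K$-algebra generated by $A$. Then $\h_K+O$ is a solvable Lie algebra. By \eqref{eq:chain} its elements map $q^nV_K$ into $q^{n-1}V_K$. They therefore induce elements of
\[
\mathcal{E}=\{x\in\End_K(\widehat V)\mid xF_n\subset F_{n-1}\ \text{for all}\ n\ge1\}.
\]
Give $\End_K(\widehat V)$ the topology of pointwise convergence. Then $\mathcal{E}$ is closed, and composition $\mathcal{E}\times\mathcal{E}\to\End_K(\widehat V)$ is continuous, as one sees from
\[
(x'y'-xy)v=x'(y'-y)v+(x'-x)yv.
\]
Hence the closure $\widehat\fl$ of the image of $\h_K+O$ is a Hausdorff topological Lie algebra. Since it has a dense solvable subalgebra, it is solvable. It contains the operators given by $R$, as well as $t_{u,v}$ for all $u,v\in\widehat V$.

All elements of $\widehat\fl$ commute with $e$. Since $O$ commutes with $e$, it suffices to check this for $x\in\h_K$. By \eqref{eq:chain} and continuity, $[x,e]$ commutes with $a$, and hence with $e$. Therefore $[x,e]=[x,e^2]=2e[x,e]$. As $1-2e$ is invertible, we get $[x,e]=0$.

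\medskip
\noindent
\emph{The decomposition.} Let $X$ be the $R$-submodule of $\widehat V$ generated by $\overline V$. It is spanned by the elements $f(q)v$, where $f$ is a formal power series and $v\in\overline V$. By continuity, \eqref{eq:Taylor} remains true for formal power series $f_i$. So does the formula
\[
xf(q)v=f(q)xv+f'(q)[x,q]v,\quad x\in\h_K.
\]
Hence $X$ is closed under $t$, and is $\h_K$-stable.

Let $\fl\subset\gl(X)$ consist of the restrictions of those elements of $\widehat\fl$ which stabilize $X$. This Lie algebra is solvable. It contains the operators given by $\h_K$ and by $R$, and all $t_{u,v}$ with $u,v\in X$. It follows that the $\fl$-module $X$ is generated by one element. It decomposes as
\[
X=U\oplus W,\qquad U=eX,\quad W=(1-e)X.
\]
The natural surjection $X\to V_K/(a-c)V_K$ annihilates $W$. Hence $U\ne0$ by \eqref{eq:nonzero}.

We claim that $t(U,U,X)=0$. Set $\delta=(a_1-c)+(a_2-c)$. Relation \eqref{eq:rel2} reads $(2c+\delta)^2t=0$. Thus $t=\delta\,g(\delta)\,t$, where $g(\delta)=-(4c+\delta)/(4c^2)$, and so $t=\delta^{2n}g(\delta)^{2n}t$ for every $n$. Therefore $t(u,v,w)$ is a linear combination of the elements
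\[
t((a-c)^iu,\,(a-c)^jv,\,w),\quad i+j\ge2n.
\]
Since $(Y-c)^ne\in(Y^2-c^2)^nR$, we have $(a-c)^nU\subset F_n$. For $u,v\in U$ it follows that $t(u,v,w)\in F_{n-m}$ for every $n\ge m$. This proves the claim.

The $\fl$-module $U$ is non-zero and generated by one element, and so it has a simple quotient. By \eqref{eq:a} and Lemma \ref{lem:splitting}, $a$ annihilates this quotient. But the inverse of $a$ is given by an element of $R$, and so belongs to $\fl$. This contradiction proves Proposition \ref{prop:triple}. \qed

\section{The solvability criteria}\label{sec:solvability}

\subsection{Lie superalgebras}\label{subsec:Lie}
Observe that $\g_0\oplus W$ is a Lie super-subalgebra of $\g$ for every $\g_0$-submodule $W\subset\g_1$.

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Both parts are clear if $\g_1=0$, so we suppose $\g_1\ne0$. In both parts the $\g_0$-module $\g_1$ is finitely generated. Indeed, in Part 2 the observation above shows that it is generated by the odd members of a finite homogeneous generating set of $\g$. Hence $\g_1$ has a maximal submodule $W$.

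Theorem \ref{thm:main} gives $[[\g_1,\g_1],\g_1]\subset W$. Therefore
\[
\mathfrak{i}=[\g_1,\g_1]\oplus W
\]
is an ideal of $\g$. In $\g/\mathfrak{i}$ the odd component is a non-zero abelian ideal, and the quotient by it is solvable. So $\g/\mathfrak{i}$ is non-zero and solvable. This proves Part 2.

In Part 1, the super-subalgebra $\g_0\oplus W$ is solvable, by induction on the length of $\g_1$. It includes $\mathfrak{i}$. Hence $\mathfrak{i}$ is solvable, and so is $\g$.
\end{proof}

\subsection{Examples}\label{subsec:examples}
The following examples show the limits of Theorem \ref{thm:Lie}.

\begin{example}[\text{see \cite{BGL}}]\label{ex:char2}
In characteristic $2$, a Lie superalgebra is equipped with a squaring of odd elements. There is one with odd basis $x,y$ and even basis $x^2,y^2,h$, in which
\[
[x,y]=[x^2,y^2]=h,\quad [h,x]=[x^2,y]=x,\quad [h,y]=[y^2,x]=y,
\]
and the remaining brackets of basis elements are zero. It is simple, while its even component is the Heisenberg Lie algebra.
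\end{example}

\begin{example}\label{ex:Grassmann}
Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2(\Bbbk)$. For a super-commutative superalgebra $B$, the subspace
\[
\mathfrak{s}(B)=(h\otimes B_1^2)\oplus\bigl((\Bbbk e+\Bbbk f)\otimes B_1\bigr)
\]
of $\mathfrak{sl}_2(\Bbbk)\otimes B$ is a Lie super-subalgebra with abelian even component.

(1)\ Let $B$ be the Grassmann algebra on $\theta_1,\theta_2,\dots$, and let $\partial$ be the even derivation such that $\partial\theta_i=\theta_{i+1}$. Then $\g=\Bbbk\partial\ltimes\mathfrak{s}(B)$ is generated by the three elements $\partial$, $e\otimes\theta_1$ and $f\otimes\theta_1$, and $\g_0$ has derived length $2$. Yet $\g$ is not solvable, since $\g^{(2n)}$ includes $(\Bbbk e+\Bbbk f)\otimes B_1^{3^n}\ne0$ for every $n$.

(2)\ Embed the Grassmann algebra on $3^n$ generators into the one on $3^{n+1}$ generators, sending the generators to products of disjoint triples. Let $B$ be the union. Then $B_1=B_1^3\ne0$, so that $\mathfrak{s}(B)$ is non-zero and perfect.
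\end{example}

\begin{rem}\label{rem:simple}
By Theorem \ref{thm:Lie}~(2), a finitely generated non-abelian simple Lie superalgebra cannot have solvable even component. We do not decide whether finite generation can be removed from this statement.
\end{rem}

\subsection{Algebraic supergroups}\label{subsec:groups}
Let $\mathbf{G}$ be an algebraic supergroup, and let $\g=\Lie(\mathbf{G})$. The \emph{Harish-Chandra pair} of $\mathbf{G}$ consists of the algebraic group $G=\mathbf{G}_{ev}$ and the finite-dimensional $G$-module $V=\g_1$, together with the $G$-equivariant bracket $V\times V\to\g_0=\Lie(G)$. By Masuoka \cite[Theorem 29]{M}, the assignment $\mathbf{G}\mapsto(G,V)$ is a category equivalence. We use the following consequences; see \cite[Section 6.2]{MS} for (P1), and \cite[Lemmas 3.5, 3.6 and Proposition 3.9]{MZ} for (P2) and (P3).
\begin{itemize}
\item[(P1)] The closed super-subgroups of $\mathbf{G}$ correspond to the pairs $(H,W)$ in which $H\subset G$ is a closed subgroup, $W\subset V$ is an $H$-submodule, and $[W,W]\subset\Lie(H)$.
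\item[(P2)] Such a super-subgroup is normal if and only if $H$ is normal in $G$, $W$ is $G$-stable, $H$ acts trivially on $V/W$, and $[V,W]\subset\Lie(H)$. The quotient then has the pair $(G/H,V/W)$.
\item[(P3)] An algebraic supergroup whose pair has the form $(1,V)$ is abelian.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:group}]
If $\mathbf{G}$ is solvable, then so is its closed subgroup $G$. Suppose conversely that $G$ is solvable. We use induction on $\dim V$. If $V=0$, then $\mathbf{G}=G$. Suppose $V\ne0$.

The Lie algebra $\g_0=\Lie(G)$ is solvable. Indeed, a subnormal chain $(G_i)$ of $G$ with abelian factors gives a chain $(\Lie(G_i))$ whose factors embed into the abelian Lie algebras $\Lie(G_i/G_{i+1})$. Theorem \ref{thm:main}, applied to any simple quotient of the $\g_0$-module $V$, shows that
\[
W:=[[V,V],V]\ne V.
\]
Being the image of a $G$-equivariant map $V^{\otimes3}\to V$, this $W$ is $G$-stable. Let $H$ be the scheme-theoretic kernel of the action of $G$ on $V/W$. It is a solvable normal closed subgroup of $G$. Its Lie algebra is the kernel of the action of $\g_0$ on $V/W$, and hence
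\[
[V,V]\subset\Lie(H).
\]

By (P1), the pairs $(H,V)$ and $(H,W)$ correspond to closed super-subgroups $\mathbf{H}\supset\mathbf{N}$ of $\mathbf{G}$. By (P2), $\mathbf{H}$ is normal in $\mathbf{G}$, and the quotient is the solvable algebraic group $G/H$. By (P2) again, $\mathbf{N}$ is normal in $\mathbf{H}$, and the quotient has the pair $(1,V/W)$; it is abelian by (P3). Finally, $\mathbf{N}$ is solvable by the induction hypothesis. Therefore $\mathbf{G}$ is solvable.
\end{proof}

\end{document}
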